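\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Bignorm}[1]{\Bigl\|#1\Bigr\|}

\begin{document}
\title[A short proof of uniform discretization]{A short proof of uniform discretization of continuous frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C15, 42C40}
\keywords{continuous frame, discretization, uniformly discrete set, Kadison--Singer problem}

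\begin{abstract}
Let $\Psi\colon X\to H$ be a bounded continuous frame on a metric measure space which is doubling and upper Ahlfors regular at small scale. Bownik and Yu proved that $\Psi$ has a uniformly discrete sample whose rescaled frame operator is arbitrarily close to that of $\Psi$. We give a short proof of this theorem, including its quantitative estimates, directly from the finite-dimensional rank one theorem of Marcus, Spielman and Srivastava.

Earlier proofs pass from finite to infinite families by cutting the Hilbert space into blocks and estimating their interaction. We replace this construction by a diagonal argument, in which one scalar inequality prevents the loss of the lower frame bound.
\end{abstract}

\maketitle

\section{Introduction}

Frames, introduced by Duffin and Schaeffer \cite{DS52}, are stable and possibly redundant substitutes for orthonormal bases. A countable family $\{u_n\}$ in a separable Hilbert space $H$ is a \emph{frame} with \emph{frame bounds} $0<A\le B$ if
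\[
A\norm{f}^2\le\sum_n|\ip{f}{u_n}|^2\le B\norm{f}^2\qquad\text{for all }f\in H.
\]
The coherent states of quantum mechanics satisfy the same inequalities with an integral in place of the sum. Following Ali, Antoine and Gazeau \cite{AAG93} and Kaiser \cite{Ka94}, one calls a measurable map $\Psi$ from a measure space $(X,\mu)$ to $H$ a \emph{continuous frame} if
\[
A\norm{f}^2\le\int_X|\ip{f}{\Psi(x)}|^2\,d\mu(x)\le B\norm{f}^2\qquad\text{for all }f\in H.
\]
In both settings the frame is \emph{tight} when $A=B$.

The discretization problem \cite[Chapter 16]{AAG00} asks whether some sample $\{\Psi(x_n)\}$ of a continuous frame is a frame. After a partial answer by Fornasier and Rauhut \cite{FR05}, Freeman and Speegle \cite{FS19} showed that such a sample exists whenever $\Psi$ is bounded. Bownik \cite{Bo24} showed that the ratio $B/A$ can be nearly preserved. Bownik and Yu \cite{BY26} then proved that, on a large class of metric measure spaces, the sampling set can also be made \emph{uniformly discrete}. This means that it is \emph{$r$-separated} for some $r>0$, that is, $d(x_n,x_m)\ge r$ for $n\ne m$. For Lebesgue measure their result takes the following form.

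\begin{theorem}[{\cite[Theorem 1.1]{BY26}}]\label{euclid}
Let $\Psi\colon\R^d\to H$ be an essentially bounded continuous frame with frame bounds $A$ and $B$, and let $\epsilon>0$. Then there is a uniformly discrete set $\Lambda\subseteq\R^d$ such that $\{\Psi(x)\}_{x\in\Lambda}$ is a frame with ratio of frame bounds at most $(1+\epsilon)B/A$.
\end{theorem}

The purpose of this paper is to give a short proof of the general, quantitative form of this result \cite[Theorem 3.4]{BY26}, which is Theorem \ref{BY} below. The only non-elementary fact we use is the theorem on random vectors by which Marcus, Spielman and Srivastava \cite{MSS15} proved Weaver's conjecture \cite{We04} and solved the Kadison--Singer problem. The arguments of \cite{FS19}, \cite{Bo24} and \cite{BY26} all rest on that theorem or on extensions of it.

The proof in \cite{BY26} has three stages. First, $\Psi$ is approximated by a countable family with unequal dyadic weights. Second, the weights are made equal. For this, as in \cite{FS19} and \cite{Bo24}, the family is cut into finite blocks, which are constructed inductively together with an orthogonal decomposition of $H$. The iterated selector theorem \cite[Theorem 5.3]{Bo24} is applied to each block, and the infinitely many errors are summed by estimating their diagonal and off-diagonal parts. Third, the resulting infinite set is thinned by further cycles of selections. In an extension to Hilbert $C^*$-modules, Tarif \cite{Ta26} shortens the third stage by splitting the edges of a graph into matchings, but keeps the block decomposition.

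Our proof uses no decomposition of $H$ and makes selections only from finite families. We halve a finite family repeatedly until it is separated, and then take a pointwise limit of the finite sets so obtained. Such a limit keeps the upper frame bound, but it can lose the lower one, because mass can escape to infinity. The main observation is that the escape can be prevented at no cost. Each halving produces two equally good halves, and it suffices always to keep the one on which a fixed function $h$ has the smaller sum.

Several ingredients are borrowed. Iterated halving was used for frames by Nitzan, Olevskii and Ulanovskii \cite{NOU16}, and halving along prescribed pairs comes from \cite{BL19} and \cite{Bo24}. Pairing points first within cells and then with their neighbors follows \cite{BY26}. The freedom of choice among selectors is used in \cite[Lemma 3.2]{BY26}, a variant of \cite[Lemma 7.3]{Bo24}, to control a trace on each block. Diagonal arguments are standard for selections from a fixed Bessel sequence, where no mass can escape; see for example \cite{AW14}. Our contribution is to make the diagonal argument work for weights tending to zero, which is the case the block decomposition was designed to handle.

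Section \ref{prelim} fixes the assumptions and proves a partition lemma and a halving lemma. The main theorem is proved in Section \ref{main}. Section \ref{appl} recovers the applications in \cite{BY26} to Gabor systems, wavelets, exponentials and reproducing kernels.

\section{Preliminaries}\label{prelim}

Let $H$ be a separable Hilbert space. As in \cite{BY26}, $(X,d)$ is a metric space with a $\sigma$-finite Borel measure $\mu$, and every open ball $B_r(x)$ has positive measure. That paper works under the following assumptions, where $R_A$, $C_{R_A}$, $\alpha$ and $\gamma$ are positive constants.
\begin{enumerate}
\item[(I)] $\mu(X)=\infty$.
\item[(II)] (Doubling) $\mu(B_{2r}(x))\le C_{R_A}\,\mu(B_r(x))$ for $x\in X$ and $0<r\le R_A$.
\item[(III)] (Upper Ahlfors regularity) $\mu(B_r(x))\le\alpha r^\gamma$ for $x\in X$ and $0<r\le R_A$.
\end{enumerate}
We assume (II) and (III) throughout. We need neither (I) nor the assumption of \cite{BY26} that $\mu$ is non-atomic. Note that $C_{R_A}\ge1$, and put
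\[
L=\lfloor (C_{R_A})^4\rfloor .
\]

The first lemma is a standard packing argument; compare \cite[Lemma 2.2]{BY26}.

\begin{lemma}\label{cells}
Let $0<r\le R_A/4$. There is a partition of $X$ into Borel sets $X_n$, $n\in\N$, called \emph{cells} and possibly empty, such that
\begin{enumerate}
\item[(a)] $\mu(X_n)\le\alpha r^\gamma$ for all $n$,
\item[(b)] every ball $B_r(x)$ meets at most $L$ cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal $r$-separated subset of $X$. The balls of radius $r/2$ about its points are disjoint and have positive measure, so it is countable, say $\{y_1,y_2,\dots\}$. By maximality the balls $B_r(y_n)$ cover $X$. Put $X_n=B_r(y_n)\setminus\bigcup_{m<n}B_r(y_m)$, adding empty cells if there are only finitely many $y_n$. Then (a) follows from (III).

If $X_n$ meets $B_r(x)$, then $d(x,y_n)<2r$, and hence
\[
B_{r/2}(y_n)\subseteq B_{3r}(x)\subseteq B_{8r}(y_n).
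\]
Four applications of (II) give $\mu(B_{r/2}(y_n))\ge(C_{R_A})^{-4}\mu(B_{3r}(x))$. Since the balls $B_{r/2}(y_n)$ are disjoint and $0<\mu(B_{3r}(x))<\infty$, there are at most $L$ such $n$.
\end{proof}

For $u\in H$, let $T_u$ be the operator $f\mapsto\ip{f}{u}u$. We use the following theorem.

\begin{theorem}[{\cite[Theorem 1.4]{MSS15}}]\label{MSS}
Let $\rho>0$, and let $v_1,\dots,v_m$ be independent random vectors in a finite-dimensional Hilbert space, each taking finitely many values. If $\sum_i\E T_{v_i}=\Id$ and $\E\norm{v_i}^2\le\rho$ for all $i$, then with positive probability
\[
\Bignorm{\sum_{i}T_{v_i}}\le(1+\sqrt\rho)^2 .
\]
\end{theorem}

The next lemma is a finite, rank one form of \cite[Theorem 1.5]{Bo24}. We deduce it from Theorem \ref{MSS} by the direct sum argument of \cite[Corollary 1.5]{MSS15}.

\begin{lemma}\label{halving}
Let $b,\rho>0$, and let $\{u_i\}_{i\in I}$ be a finite family in $H$ with $\norm{u_i}^2\le\rho$ and $S:=\sum_{i\in I}T_{u_i}\le b\Id$. Given any collection of disjoint pairs in $I$, there is a partition $I=J_1\cup J_2$ which splits each of these pairs and satisfies
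\[
\Bignorm{2\sum_{i\in J_s}T_{u_i}-S}\le(\sqrt b+2\sqrt\rho)^2-b,\qquad s=1,2.
\]
\end{lemma}

\begin{proof}
We may assume that $H$ is finite-dimensional. By pairing each unpaired index with a new index carrying the zero vector, we may also assume that the pairs cover $I$. Independently for each pair $p=\{i,i'\}$, choose $v_p\in H\oplus H$ with equal probabilities from the four vectors
\[
\sqrt2\,(u_i,\pm u_{i'}),\qquad \sqrt2\,(u_{i'},\pm u_i).
\]
Then $\norm{v_p}^2\le4\rho$. The random sign cancels the off-diagonal blocks of $\E T_{v_p}$, so $\sum_p\E T_{v_p}=S\oplus S$. By the spectral theorem, the positive operator $b\Id-(S\oplus S)$ is a finite sum of operators $T_z$ with $\norm{z}^2\le4\rho$. Regard these $z$ as constant random vectors. Theorem \ref{MSS}, applied to the vectors $v_p/\sqrt b$ and $z/\sqrt b$, gives an outcome with
\[
\sum_pT_{v_p}+b\Id-(S\oplus S)\le(\sqrt b+2\sqrt\rho)^2\,\Id .
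\]
Let $J_s$ consist of the indices placed in the $s$-th coordinate in this outcome. Compressing to the $s$-th copy of $H$ yields
\[
2\sum_{i\in J_s}T_{u_i}-S\le\bigl((\sqrt b+2\sqrt\rho)^2-b\bigr)\Id,\qquad s=1,2.
\]
The two operators on the left are negatives of each other, so the norm bound follows.
\end{proof}

Given a measurable map $\Psi\colon X\to H$ and a measure $\nu$ on $X$, we define the positive operator $S(\nu)$ by
\[
\ip{S(\nu)f}{f}=\int_X\varphi_f\,d\nu,\qquad\text{where }\varphi_f(x)=|\ip{f}{\Psi(x)}|^2,
\]
whenever this quadratic form is bounded. The \emph{frame operator} of $\Psi$ is $S_\Psi=S(\mu)$. We write $\delta_x$ for the unit mass at $x$, so that $S(\delta_x)=T_{\Psi(x)}$.

\section{Main Result}\label{main}

In this section $\Psi\colon X\to H$ is a measurable map such that, for some $B,D>0$,
\begin{equation}\label{hyp}
S_\Psi\le B\Id\qquad\text{and}\qquad\norm{\Psi(x)}^2\le D\quad\text{for $\mu$-almost every }x.
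\end{equation}

We will replace $\mu$ by an atomic measure $\nu$, replace larger and larger finite parts of $\nu$ by separated sets $\Lambda_N$ with equal weights, and let $N\to\infty$. To see why the last step needs care, take $H=\C$, distinct points $x_n$ with $\Psi(x_n)=1$, and $\nu=\sum_{n\ge1}2^{-n}\delta_{x_n}$. Each set $\Lambda_N=\{x_N\}$ reproduces $S(\nu)=1$ exactly, yet these sets converge to the empty set. The function $h$ in Lemma \ref{finite} will rule out this behavior.

The atomic measure comes from random sampling in each cell. The argument is Maurey's empirical method \cite{Pi81}.

\begin{lemma}\label{sampling}
Let $\tau>0$, $k\in\N$, and let $Y\subseteq X$ be a Borel set with $\mu(Y)\le\tau$. There is a list of at most $2^k$ points $x_i\in Y$, with repetitions allowed and $\norm{\Psi(x_i)}^2\le D$, such that $\nu=2^{-k}\tau\sum_i\delta_{x_i}$ satisfies
\[
\norm{S(\nu)-S(\mu|_Y)}\le2^{-k/2}\tau D .
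\]
\end{lemma}

\begin{proof}
After removing a null set, we have $\norm{\Psi}^2\le D$ on $Y$. Extend $\tau^{-1}\mu|_Y$ to a probability measure by placing the missing mass at a new point $*$ with $\Psi(*)=0$. Draw $2^k$ independent points $x_i$ from it. The operators $Z_i=\tau T_{\Psi(x_i)}$ are independent random elements of the Hilbert space of Hilbert--Schmidt operators, with mean $S(\mu|_Y)$ and norm at most $\tau D$. Hence
\[
\E\Bignorm{2^{-k}\sum_iZ_i-S(\mu|_Y)}_{HS}^2=4^{-k}\sum_i\E\norm{Z_i-\E Z_i}_{HS}^2\le2^{-k}\tau^2D^2 .
\]
Choose an outcome that does not exceed this bound and delete the occurrences of $*$. The lemma follows, since the Hilbert--Schmidt norm dominates the operator norm.
\end{proof}

Next we treat finite families. Put
\[
\kappa=2\sum_{l=1}^\infty2^{-l/2}=2+2\sqrt2<5 .
\]

\begin{lemma}\label{finite}
Let $r$ and $\{X_n\}$ be as in Lemma \ref{cells}, and let $b,w>0$ and $k\in\N$. Let $\{x_i\}_{i\in I}$ be a finite list of points with $\norm{\Psi(x_i)}^2\le D$, having at most $2^k$ entries in each cell. Suppose that $\sigma=2^{-k-2L}w\sum_{i\in I}\delta_{x_i}$ satisfies $S(\sigma)\le b\Id$. Then for every function $h\colon X\to[0,\infty)$ there is an $r$-separated set $\Lambda\subseteq\{x_i\mid i\in I\}$ such that
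\begin{enumerate}
\item[(a)] $\displaystyle\Bignorm{w\sum_{x\in\Lambda}T_{\Psi(x)}-S(\sigma)}\le(\sqrt b+\kappa\sqrt{Dw})^2-b$,
\item[(b)] $\displaystyle w\sum_{x\in\Lambda}h(x)\le\int h\,d\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=k+2L$ and $t_j=2^{j-m}w$. Define $b_0=b$ and $\sqrt{b_{j+1}}=\sqrt{b_j}+2\sqrt{t_jD}$. In $m$ rounds we construct sets $I=I_0\supseteq I_1\supseteq\dots\supseteq I_m$ such that
\[
S_j:=t_j\sum_{i\in I_j}T_{\Psi(x_i)}\le b_j\Id .
\]
This holds for $S_0=S(\sigma)$. Given $I_j$, choose a maximal collection of disjoint pairs $\{i,i'\}\subseteq I_j$ subject to the following rule:
\begin{itemize}
\item in the first $k$ rounds, $x_i$ and $x_{i'}$ lie in the same cell;
\item in the last $2L$ rounds, $d(x_i,x_{i'})<r$.
\end{itemize}
Apply Lemma \ref{halving} to these pairs and the vectors $\sqrt{t_j}\,\Psi(x_i)$, $i\in I_j$. Of the two resulting parts, let $I_{j+1}$ be one with the smaller sum of the values $h(x_i)$. Since $t_{j+1}=2t_j$, we get
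\[
\norm{S_{j+1}-S_j}\le b_{j+1}-b_j
\qquad\text{and}\qquad
t_{j+1}\sum_{i\in I_{j+1}}h(x_i)\le t_j\sum_{i\in I_j}h(x_i).
\]
In particular $S_{j+1}\le b_{j+1}\Id$, and the construction continues. At the end $t_m=w$, and telescoping gives
\begin{equation}\label{tele}
\norm{S_m-S(\sigma)}\le b_m-b,\qquad\sqrt{b_m}\le\sqrt b+\kappa\sqrt{Dw},\qquad w\sum_{i\in I_m}h(x_i)\le\int h\,d\sigma .
\end{equation}

It remains to check separation. In each of the first $k$ rounds, a cell with $q$ indices retains at most $\lceil q/2\rceil$ of them. So every cell carries at most one index of $I_k$. Suppose that distinct $i,i'\in I_m$ satisfy $d(x_i,x_{i'})<r$, and consider any of the last $2L$ rounds. The indices $i$ and $i'$ are not paired with each other, since both survive. By maximality one of them is paired with a third index, which is then discarded. These rounds thus produce $2L$ distinct indices of $I_k$, besides $i$ and $i'$, whose points lie in $B_r(x_i)\cup B_r(x_{i'})$. This is impossible, because that union meets at most $2L$ cells.

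Hence the points $x_i$, $i\in I_m$, are distinct and form an $r$-separated set $\Lambda$. Statements (a) and (b) follow from \eqref{tele}.
\end{proof}

We now pass to the limit.

\begin{theorem}\label{general}
Assume (II), (III) and \eqref{hyp}. Let $0<r\le R_A/4$ and $w\ge4^L\alpha r^\gamma$. Then there is a countable $r$-separated set $\Lambda\subseteq X$ such that
\[
\Bignorm{S_\Psi-w\sum_{x\in\Lambda}T_{\Psi(x)}}<10\sqrt{BDw}+25Dw .
\]
\end{theorem}

\begin{proof}
For $\eta>0$ put $b=B+\eta$ and $\Delta=(\sqrt b+\kappa\sqrt{Dw})^2-b$. Since $\kappa<5$, we can fix $\eta$ so small that $\Delta+\eta<10\sqrt{BDw}+25Dw$.

The cells of Lemma \ref{cells} have measure at most $\tau:=4^{-L}w$. Apply Lemma \ref{sampling} to each $X_n$, with $k=k_n$ so large that the resulting measure $\nu_n$ satisfies $\norm{S(\nu_n)-S(\mu|_{X_n})}\le2^{-n}\eta$. Let $F$ be the countable set of all sampled points, and let $\nu=\sum_n\nu_n$. Summing the quadratic forms gives
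\begin{equation}\label{atomic}
\norm{S(\nu)-S_\Psi}\le\eta,\qquad\text{and so}\qquad S(\nu)\le b\Id .
\end{equation}

To define $h$, take a countable dense subset $Q$ of the unit sphere of $H$. List it as $f_1,f_2,\dots$, with each element occurring infinitely often. Every $\varphi_{f_j}$ is $\nu$-integrable, so there are finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $F$ such that $\int_{F\setminus F_j}\varphi_{f_j}\,d\nu\le4^{-j}$. Put
\[
h=\sum_{j=1}^\infty2^j\,\varphi_{f_j}\,\mathbf 1_{F\setminus F_j}.
\]
At each point only finitely many terms are nonzero, and $\int h\,d\nu\le1$.

For $N\in\N$, the measure $\sigma_N=\nu_1+\dots+\nu_N\le\nu$ satisfies the hypotheses of Lemma \ref{finite} with $k=\max_{n\le N}k_n$: repeat each entry in the list defining $\nu_n$ exactly $2^{k-k_n}$ times. We obtain finite $r$-separated sets $\Lambda_N\subseteq F$ with
\begin{equation}\label{two}
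\Bignorm{w\sum_{x\in\Lambda_N}T_{\Psi(x)}-S(\sigma_N)}\le\Delta
\qquad\text{and}\qquad
w\sum_{x\in\Lambda_N}h(x)\le1 .
\end{equation}
Since $F$ is countable, a subsequence of the indicator functions of the sets $\Lambda_N$ converges pointwise to the indicator function of a set $\Lambda\subseteq F$. Any two points of $\Lambda$ lie in a common $\Lambda_N$, so $\Lambda$ is $r$-separated.

Fix $f\in Q$ and $j$ with $f_j=f$. The second inequality in \eqref{two} gives the tail bound $w\sum_{x\in\Lambda_N\setminus F_j}\varphi_f(x)\le2^{-j}$ for all $N$. Combined with the first, it yields
\[
\Bigl|w\sum_{x\in\Lambda_N\cap F_j}\varphi_f(x)-\int\varphi_f\,d\sigma_N\Bigr|\le\Delta+2^{-j}.
\]
As $F_j$ is finite, $\Lambda_N\cap F_j=\Lambda\cap F_j$ for all large $N$ in the subsequence. Let $N\to\infty$ along the subsequence, and then let $j\to\infty$ through the indices with $f_j=f$. By monotone convergence,
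\begin{equation}\label{limit}
\Bigl|w\sum_{x\in\Lambda}\varphi_f(x)-\ip{S(\nu)f}{f}\Bigr|\le\Delta\qquad\text{for all }f\in Q.
\end{equation}
Every finite partial sum of $w\sum_{x\in\Lambda}\varphi_f(x)$ is therefore at most $b+\Delta$ for $f\in Q$, and by continuity for all unit vectors $f$. Thus $w\sum_{x\in\Lambda}T_{\Psi(x)}$ converges strongly to a bounded positive operator. By \eqref{limit} and the density of $Q$, this operator is within $\Delta$ of $S(\nu)$. By \eqref{atomic}, it is within $\Delta+\eta$ of $S_\Psi$.
\end{proof}

The theorem of Bownik and Yu follows by choosing $w$ and $r$.

\begin{theorem}[{cf.\ \cite[Theorem 3.4]{BY26}}]\label{BY}
Assume (II), (III) and \eqref{hyp}, and put $C_1=4^{L+4}$. Let $0<\epsilon\le\min(B,\sqrt{C_1BD})$, and define $\beta\in\N$ by $2^{-\beta}<\frac{\epsilon^2}{C_1BD}\le2^{-\beta+1}$. Then there is a countable set $\Lambda\subseteq X$ such that
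\begin{enumerate}
\item[(a)] $\displaystyle\Bignorm{S_\Psi-2^{2L-\beta}\sum_{x\in\Lambda}T_{\Psi(x)}}<\epsilon$,
\item[(b)] $\Lambda$ is $r$-separated, where $\displaystyle r=\min\Bigl(\Bigl(\frac{\epsilon^2}{2\alpha C_1BD}\Bigr)^{1/\gamma},\frac{R_A}4\Bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $w=2^{2L-\beta}$. We have $\alpha r^\gamma\le\frac{\epsilon^2}{2C_1BD}\le2^{-\beta}=4^{-L}w$, so Theorem \ref{general} applies. Since $BDw<\epsilon^2/256$ and $\epsilon\le B$, the error is less than
\[
\frac{10\,\epsilon}{16}+\frac{25\,\epsilon^2}{256B}<\epsilon .\qedhere
\]
\end{proof}

\begin{remark}
The constant $C_1$ depends only on the doubling constant, and $1\le L\le2(C_{R_A})^5$, as required in \cite[Theorem 3.4]{BY26}. The separation stated there has an additional factor $1/8$ in the first term of the minimum. Hence Theorem \ref{BY} contains that theorem in full.

If $\Psi$ has a lower frame bound $A>\epsilon$, then (a) shows that $\{\Psi(x)\}_{x\in\Lambda}$ is a frame with bounds $2^{\beta-2L}(A-\epsilon)$ and $2^{\beta-2L}(B+\epsilon)$. Their ratio tends to $B/A$ as $\epsilon\to0$. For $X=\R^d$ this proves Theorem \ref{euclid}.
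\end{remark}

\section{Applications}\label{appl}

The four applications below are due to Bownik and Yu \cite[Section 4]{BY26}. They all concern tight frames, for which Theorem \ref{general} gives explicit frame bounds.

\begin{corollary}\label{tight}
Assume (II) and (III). Let $\Psi\colon X\to H$ be a continuous tight frame with bound $B$ and with $\norm{\Psi}^2\le D$ almost everywhere, and let $0<\epsilon<1$. Then there is an $r$-separated set $\Lambda\subseteq X$, where
\[
r=\min\Bigl(\Bigl(\frac{B\epsilon^2}{4^{L+4}\alpha D}\Bigr)^{1/\gamma},\frac{R_A}4\Bigr),
\]
such that $\{\Psi(x)\}_{x\in\Lambda}$ is a frame with bounds $256D\epsilon^{-2}(1\pm\epsilon)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{general} with $w=B\epsilon^2/(256D)$. The error is less than $B\epsilon$, so the sample has frame bounds $(1\pm\epsilon)B/w$.
\end{proof}

For Lebesgue measure, $R_A$ can be taken arbitrarily large. Below, $c$ denotes positive constants depending at most on the dimension.

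\subsection{Gabor systems}
For nonzero $g\in L^2(\R^d)$, the functions $e^{2\pi ib\cdot t}g(t-a)$, $(a,b)\in\R^{2d}$, form a continuous tight frame with $B=D=\norm{g}^2$; see \cite[Section 3.2]{Gr01}. Hence some $c\epsilon^{1/d}$-separated subset of $\R^{2d}$ gives a Gabor frame with bounds $256\norm{g}^2\epsilon^{-2}(1\pm\epsilon)$.

\subsection{Wavelet systems}
Let $\psi\in L^2(\R)$ be nonzero and satisfy Calder\'on's condition
\[
B:=\int_0^\infty|\widehat\psi(\xi)|^2\,\frac{d\xi}{\xi}=\int_0^\infty|\widehat\psi(-\xi)|^2\,\frac{d\xi}{\xi}<\infty .
\]
The functions $a^{-1/2}\psi((t-b)/a)$ form a continuous tight frame with bound $B$ on the hyperbolic half-plane $a>0$ with the measure $a^{-2}\,db\,da$; see \cite[Section 2.4]{Da92}. A hyperbolic ball of radius $r$ has measure $2\pi(\cosh r-1)$, so (II) and (III) hold with $R_A=1$ and $\gamma=2$. We obtain a wavelet frame with bounds $256\norm{\psi}^2\epsilon^{-2}(1\pm\epsilon)$ and hyperbolic separation $c\min(\epsilon\sqrt B/\norm{\psi},1)$.

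\subsection{Exponential systems}
Let $\Omega\subseteq\R^d$ have finite positive measure. By Plancherel's theorem, the exponentials $e^{2\pi i\lambda\cdot t}$, $\lambda\in\R^d$, form a continuous tight frame for $L^2(\Omega)$ with $B=1$ and $D=|\Omega|$. Hence a $c(\epsilon^2/|\Omega|)^{1/d}$-separated set of frequencies gives a frame with bounds $256|\Omega|\epsilon^{-2}(1\pm\epsilon)$. Up to the constants, this was first proved in \cite{Bo24}.

\subsection{Reproducing kernels}
Let $H\subseteq L^2(\R^d)$ be a reproducing kernel Hilbert space whose kernels satisfy $\norm{K_x}^2\le D$. The map $x\mapsto K_x$ is a continuous tight frame with $B=1$. Hence the kernels at some $c(\epsilon^2/D)^{1/d}$-separated set form a frame with bounds $256D\epsilon^{-2}(1\pm\epsilon)$. As explained in \cite[Section 4.4]{BY26}, this covers the spectral subspaces of elliptic operators studied by Gr\"ochenig and Klotz \cite{GK24}.

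\end{document}
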